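\documentclass[a4paper,12pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\un}{\mathbf{1}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\textbf{Corners of porous medium fronts\\ driven by a fast streamline}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Monsaingeon, Novikov and Roquejoffre constructed travelling waves for the porous medium equation in a periodic shear flow, at every speed $c$ above the speed $c_*$ of the fastest streamline. Simulations suggested that their free boundaries have corners, and the question was left open. We prove that they have none: for $c>c_*$ the pressure is nondegenerate and the free boundary is $C^\infty$, in every dimension and for every exponent. We also show that there is exactly one wave for every $c>0$. For $c<c_*$ its support is unbounded in the direction of propagation. For $c=c_*$, and a symmetric flow in the plane, the free boundary does have a corner. Its angle depends only on the exponent and on the order of the extremum of the flow.
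\end{abstract}

\section{Introduction}

\subsection{Model and question}

Let $m>0$, $n\geq1$, and let $\alpha$ be a smooth nonconstant function of mean zero on $\T^n=\R^n/\mathbb{Z}^n$. A temperature $T\geq0$ that diffuses nonlinearly and is carried by the shear flow $\alpha$ solves
$$
\partial_tT+\alpha(y)\partial_xT=\Delta T^{m+1},\qquad (x,y)\in\R\times\T^n.
$$
We study the solutions $T(x+ct,y)$, which invade the cold region from right to left. Throughout the paper we set
$$
\beta=c+\alpha,\qquad \gamma=\frac1{m+1},\qquad w=T^{m+1},\qquad p=\frac{w^{1-\gamma}}{1-\gamma}.
$$
The function $p$ is the pressure. An index or an accent on one of the letters $w$, $T$, $p$ carries over to the other two. A {\it wave of speed $c$} is a continuous function $w\geq0$, nondecreasing in $x$, such that
\begin{equation}\label{eq}
\Delta w=\beta(y)\,\partial_x(w^\gamma)
\end{equation}
in the sense of distributions, and
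\begin{equation}\label{lim}
w(-\infty,y)=0,\qquad w(+\infty,y)=+\infty,\qquad\hbox{uniformly in $y$.}
\end{equation}
In the set $\{w>0\}$, equation \eqref{eq} reads
\begin{equation}\label{eqp}
mp\Delta p+|\nabla p|^2=\beta(y)p_x.
\end{equation}
This set has the form $\{x>\varphi(y)\}$ with $\varphi(y)\in[-\infty,+\infty)$. Its boundary $\Gamma$ is the free boundary. The fastest streamline moves to the left at the speed
$$
c_*=-\min\alpha>0.
$$

Monsaingeon, Novikov and Roquejoffre \cite{MNR} constructed a wave for every $c>c_*$, with $\varphi$ bounded and upper semicontinuous. They obtained that $\varphi$ is Lipschitz only under the unproved hypothesis that the pressure is nondegenerate at $\Gamma$. Monsaingeon \cite{M} then computed the waves, and for some values of $m$ the computed free boundaries appear to have corners. Two questions remained.
\begin{itemize}
\item[--] Is the pressure nondegenerate, and can $\Gamma$ have a corner?
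\item[--] Is the threshold $c_*$ optimal?
\end{itemize}

\subsection{Results}

\begin{thm}\label{t1} (Existence and uniqueness)
For every $c>0$ there is a wave of speed $c$. It is unique up to translations in $x$, and $p(x,y)/x\to c$ uniformly in $y$ as $x\to+\infty$. Moreover:
\begin{itemize}
\item[--] if $c<c_*$, then $\varphi(y)=-\infty$ wherever $\beta(y)<0$;
\item[--] if $c=c_*$, $\beta(y_0)=0$ and $p$ vanishes at $X_0=(x_0,y_0)$, then $p(X)\leq C|X-X_0|^3$.
\end{itemize}
\end{thm}

\begin{thm}\label{t2} (No corner above the critical speed)
Assume $c>c_*$. Then $\varphi\in C^\infty(\T^n)$, the pressure is $C^1$ in $\{x\geq\varphi(y)\}$, and
\begin{equation}\label{fb}
p_x=\frac{c+\alpha}{1+|\nabla\varphi|^2}>0\quad\hbox{on $\Gamma$}.
\end{equation}
\end{thm}

Thus $c_*$ is not a threshold for existence, but it is the exact threshold for a compact and nondegenerate free boundary. Theorem \ref{t2} applies to the waves of \cite{MNR}, so the corners seen in \cite{M} are not true singularities. A corner does appear at the threshold itself. Assume that
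\begin{equation}\label{H}
\left\{
\begin{array}{l}
n=1,\quad \alpha\hbox{ is even and nondecreasing on }[0,1/2],\\
\alpha(y)-\alpha(0)\sim by^\ell\hbox{ as }y\to0,\quad b>0,\quad \ell\geq2\hbox{ an even integer}.
\end{array}
\right.
\end{equation}
The basic example is $\alpha(y)=-A\cos2\pi y$ with $A>0$, for which $\ell=2$.

\begin{thm}\label{t3} (The corner at the critical speed)
Assume \eqref{H} and $c=c_*$. Then $\varphi$ is finite, and it is $C^\infty$ on $\T\setminus\{0\}$. There is an angle $\theta_*\in(0,\pi/2)$, depending only on $m$ and $\ell$, such that
\begin{equation}\label{corner}
\varphi(y)=\varphi(0)+|y|\cot\theta_*+o(|y|)\quad\hbox{as $y\to0$}.
\end{equation}
Moreover $r^{-\ell-1}p(\varphi(0)+rx,ry)\to b\,p_*(x,y)$ locally uniformly as $r\to0$, where $p_*$ is homogeneous of degree $\ell+1$ and depends only on $m$ and $\ell$.
\end{thm}

In particular, the angle is independent of the amplitude of the flow.

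\subsection{Guiding idea, earlier work, plan of the paper}

Our starting point is the work of Caffarelli and Roquejoffre \cite{CR} on a front pulled by a line of fast diffusion. There the line imposes a horizontal speed $c$, while far from it the free boundary can only move at the normal speed $c_0$ of the planar wave. So the boundary tilts to an angle $\theta$ with $c_0=c\sin\theta$. To prove this, they show that the boundary is a Lipschitz graph, pass to limits that are global solutions in the plane, and read the angle from a classification of those solutions due to Hamel and Monneau \cite{HM}.

Here the fastest streamline plays the part of the line. The normal speed of $\Gamma$ relative to the fluid is $|\nabla p|$, and the law of the angle becomes
$$
|\nabla p|=\beta(y)\sin\theta,
$$
which is \eqref{fb}. If $\beta>0$, a bound on the tilt is thus equivalent to nondegeneracy, so we bound the tilt first. If $\beta<0$ on the line, the line outruns the front. If $\beta=0$ on the line, the law no longer determines the angle, and we follow the scheme of \cite{CR} with dilations in place of translations. No classification of the limits was available, and Theorem \ref{liouville} provides it.

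The closest regularity result is that of Kim and Zhang \cite{KZ}. They prove H\"older continuity of the normal to the free boundary of the porous medium equation with a drift, for solutions that are monotone in a cone of directions and satisfy a bound on the time derivative. For shear flows they deduce that planar data develop no corner in finite time, and that a wave has no corner {\it if} it is nondegenerate. They record the case of the waves themselves as open, and we know of no later work that settles it. Without drift, regularity for large times is due to Caffarelli, V\'azquez and Wolanski \cite{CVW,CW} and to Koch \cite{K}.

Several of our tools are borrowed. Comparing a solution with a rescaled translate, in order to get a Lipschitz free boundary, is an idea of \cite{CVW}, related to Alt's argument for the dam problem \cite{A}. The hodograph transform and its weighted linear theory are used as in \cite{K}. The comparison principle is the usual $L^1$ argument based on Kato's inequality, and the use of nodal domains in the plane is classical. A smooth family of waves that ends in a wave with a universal corner is reminiscent of the Stokes wave of extreme form \cite{AFT}, but we use nothing from that theory.

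Theorems \ref{t1} and \ref{t2} hold for all flows. At $c=c_*$ and without \eqref{H}, we prove the degeneracy stated in Theorem \ref{t1}, but we do not determine the shape of $\Gamma$.

Section 2 collects a priori bounds. Sections 3, 4 and 5 prove Theorems \ref{t1}, \ref{t2} and \ref{t3}. The linear estimates that we quote are stated in the appendix.

\section{A priori bounds and comparison}

In this section $\beta$ is any smooth function of $y$, and a solution is a continuous $w\geq0$ satisfying \eqref{eq}. Functions on the cylinder are also viewed as periodic functions on $\R^{1+n}$.

\subsection{Upper bound on the growth}

\begin{lm}\label{growth}
There is $C=C(m,n)$ such that every solution in a neighbourhood of $\overline B_{2r}(X_0)$ satisfies
$$
\sup_{B_r(X_0)}p\leq C\Big(p(X_0)+r\sup_{B_{2r}(X_0)}|\beta|\Big).
$$
\end{lm}

\begin{pf}
By scaling we may take $X_0=0$ and $r=1$. Let $B=\sup_{B_2}|\beta|$ and $S(t)=\sup_{B_t}w$. For $1\leq s<t\leq2$, let $v$ solve $\Delta v=\partial_x(\beta w^\gamma)$ in $B_t$ with zero boundary data. Then $|v|\leq CB\,S(t)^\gamma$, and $w-v$ is harmonic and nonnegative. The Poisson formula and Young's inequality give
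$$
S(s)\leq\frac{C\big(w(0)+B\,S(t)^\gamma\big)}{(t-s)^{n+1}}
\leq\frac12S(t)+\frac{C\big(w(0)+B^{1/(1-\gamma)}\big)}{(t-s)^{(n+1)/(1-\gamma)}}.
$$
The standard iteration over radii yields $S(1)\leq C(w(0)+B^{1/(1-\gamma)})$.
\end{pf}

We shall use three elementary facts without further comment.
\begin{itemize}
\item[--] A locally bounded family of solutions is compact in $C^1_{loc}$. Indeed, the $W^{1,q}$ estimates make $w^\gamma$ H\"older continuous, and the Schauder estimates then apply. Solutions are smooth where they are positive.
\item[--] The difference $u$ of two solutions satisfies $\Delta u=\partial_x(au)$, with $a$ locally bounded wherever one of the two is positive. Nonnegative solutions of this equation obey the Harnack inequality \cite[Theorem 8.20]{GT}, hence the strong maximum principle.
\item[--] The same is true of $u=w_x$ in $\{w>0\}$, with $a=\beta/(mp)$. For a wave this set is connected, so $w_x>0$ there.
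\end{itemize}

\subsection{Comparison}

We call $w\geq0$ a {\it subsolution} in an open set $\OO$ if it is continuous on $\overline\OO$, the distribution $T_x$ is a function integrable on bounded subsets of $\OO$, and $\Delta w\geq\beta T_x$. Supersolutions are defined by the reverse inequality. A wave has the required integrability, because $T(\cdot,y)$ is continuous, monotone, and smooth on the half-line where it is positive.

\begin{lm}\label{comp}
Let $w_1$ be a subsolution and $w_2$ a supersolution in $\OO$, with $w_1\leq w_2$ on $\partial\OO$. Set $u=(w_1-w_2)^+\un_\OO$ and $g=\beta(T_1-T_2)^+\un_\OO$.
\begin{enumerate}
\item[(i)] We have $\Delta u\geq\partial_xg$ in the whole space.
\item[(ii)] Assume $\beta\geq0$ in $\OO$. If $\OO$ is bounded, or if $\OO=(-\infty,L)\times\T^n$ and $w_1\to0$ uniformly as $x\to-\infty$, then $w_1\leq w_2$ in $\OO$.
\end{enumerate}
\end{lm}

\begin{pf}
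Kato's inequality says that $\Delta v\geq h\in L^1_{loc}$ implies $\Delta v^+\geq h\un_{\{v>0\}}$. Apply it to $v=w_1-w_2-\eta$, whose positive part vanishes near $\partial\OO$, and let $\eta\downarrow0$. We get $\Delta u\geq\beta\,\partial_x(T_1-T_2)\un_{\{u>0\}}$. On almost every horizontal line, $T_1-T_2$ is absolutely continuous on each interval where $u>0$, and it vanishes at the finite endpoints. So the right side equals $\partial_xg$, which is (i).

Let $D=\int u\,dy$ and $G=\int g\,dy$. By (i), $D'-G$ is nondecreasing. Since $D$ and $G$ tend to $0$ at $-\infty$, so does $D'-G$. Thus $D'\geq G\geq0$. As $D$ vanishes for large $x$, it vanishes everywhere.
\end{pf}

\subsection{Lower bound on the growth}

\begin{lm}\label{retreat}
For each $M\geq0$ there is $s=s(M,m,n)>0$ with the following property. Let $0<h\leq r$, and assume $\beta\geq\beta_0>0$ in $B_r(y_0)$. Let $w$ be a solution, nondecreasing in $x$, in a neighbourhood of the closure of
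$$
Q=(x_0-Mh,x_0+h)\times B_r(y_0).
$$
If $p=0$ on the left face of $Q$ and $p\leq s\beta_0h$ in $Q$, then $p(x_0+h/2,y_0)=0$.
\end{lm}

\begin{pf}
Set $\lambda=x-x_0-h/2+(M+1)h|y-y_0|^2/r^2$ and $\bar p=2s\beta_0\lambda^+$. In $Q$ we have $m\lambda\Delta\lambda+|\nabla\lambda|^2\leq C(M,m,n)$. So $\bar p$ is a supersolution of \eqref{eqp} in $\{\lambda>0\}$ if $2sC\leq1$. The function $\bar w$ is $C^1$, hence a supersolution in $Q$. On the right and lateral faces $\lambda\geq h/2$, so $p\leq\bar p$ on $\partial Q$. Lemma \ref{comp} concludes.
\end{pf}

\section{Construction and uniqueness of the waves}

For a solution on a piece of the cylinder, the flux
$$
F=\int_{\T^n}(w_x-\beta T)\,dy
$$
does not depend on $x$. Suppose that $w$ is monotone in $x$ and bounded near one end of the cylinder. Its limit at that end is harmonic on $\T^n$, so it is a constant $\kappa$, and
\begin{equation}\label{flux}
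F=-c\kappa^\gamma.
\end{equation}
In particular every wave has zero flux. With $W(x)=\int w(x,y)\,dy$, this reads
\begin{equation}\label{W}
W'=\int_{\T^n}\beta T\,dy.
\end{equation}

\subsection{Construction from a truncated problem}

Fix $c>0$. For $A,L>1$, consider \eqref{eq} in $(-L,0)\times\T^n$ with
\begin{equation}\label{trunc}
w(-L,\cdot)=1/L,\qquad w(0,\cdot)=A.
\end{equation}
Write the equation as $\Delta w=\gamma\beta w^{\gamma-1}w_x$. The maximum principle and Schauder's fixed point theorem give a smooth solution with $1/L\leq w\leq A$. If $\alpha$ is even, we take $w$ even in $y$. The sliding method \cite{BN} gives $w_x\geq0$. By the Hopf lemma and the strong maximum principle, $w_x>0$ up to the boundary. Computing the flux at $x=-L$, we find $F\geq-cL^{-\gamma}$.

Let $L\to\infty$ along a subsequence. We obtain a monotone solution $w_A$ on $\{x\leq0\}$, equal to $A$ at $x=0$, with $F\geq0$. By \eqref{flux}, $F=0$ and $w_A\to0$ as $x\to-\infty$.

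Translate $w_A$ so that $W(0)=1$. By \eqref{W} and Jensen's inequality, $W'\leq CW^\gamma$. Hence the right end of the domain goes to $+\infty$ with $A$. By Lemma \ref{growth} the functions $w_A$ are locally bounded. A subsequence converges to a monotone solution $w$ on the whole cylinder, with $F=0$ and $W(0)=1$.

By \eqref{flux}, $w$ tends to $0$ at $-\infty$, and it is not bounded at $+\infty$. Lemma \ref{growth} then shows that $\min_yw\to+\infty$. So $w$ is a wave.

\subsection{Behaviour at infinity and uniqueness}

\begin{pf}[Proof of Theorem \ref{t1}]
Existence has just been proved. Let $w$ be any wave and let $x_j\to+\infty$. By Lemma \ref{growth}, the functions $w(x_j+x,y)/W(x_j)$ converge along a subsequence to a bounded harmonic function, which must be the constant $1$. So $w/W\to1$, and \eqref{W} gives $W'=(c+o(1))W^\gamma$. It follows that $p/x\to c$.

Let now $w_1,w_2$ be two waves of speed $c$, and let $u=w_1-w_2$. Set
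$$
D_\pm=\int u^\pm\,dy,\qquad F_\pm=D_\pm'-\int\beta(T_1-T_2)^\pm\,dy.
$$
By Lemma \ref{comp} (i), the functions $F_\pm$ are nondecreasing. They tend to $0$ at $-\infty$, and $F_+=F_-$ by \eqref{W}. We claim that they vanish.

If not, $F_\pm\geq\delta>0$ for large $x$. There $\beta(T_1-T_2)=au$, with $a\to0$ uniformly as $x\to+\infty$. So $D_\pm'\geq\delta-o(1)D_\pm$, and $D_\pm\geq1$ for large $x$. Thus $u$ changes sign on every far section, and $S(x)=\max_y|u(x,y)|$ is eventually at least $1$. Also $S$ grows at most polynomially. Let $x_j$ maximise $S(x)e^{-|x-j|}$. Then $x_j\to+\infty$ and $S(x)\leq S(x_j)e^{|x-x_j|}$ for all $x$.

A subsequence of $u(x_j+x,y)/S(x_j)$ converges to a harmonic function on the cylinder, bounded by $e^{|x|}$. A nonzero Fourier mode in $y$ would grow at least like $e^{2\pi|x|}$ at one end, so the limit depends on $x$ only. But on the section $x=0$ it has both a zero and a point of modulus $1$. This proves the claim.

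The nonnegative measure $\Delta u^+-\partial_x(\beta(T_1-T_2)^+)$ therefore has zero mass. So $\Delta u^+=\partial_x(au^+)$ in the connected set $\{w_1>0\}$, with $a$ locally bounded. Likewise for $u^-$ in $\{w_2>0\}$. Translate $w_2$ so that $w_1=w_2>0$ at some point. The Harnack inequality gives $u^+=u^-=0$, which is uniqueness.

Let $\omega$ be a component of $\{\beta<0\}$. In $\R\times\omega$ we have $\Delta w=\beta T_x\leq0$, so $w>0$ there by the minimum principle. Finally, if $c=c_*$ and $\beta(y_0)=0$, then $0\leq\beta\leq C|y-y_0|^2$. Lemma \ref{growth} gives the last assertion.
\end{pf}

\section{The free boundary above the critical speed}

\subsection{Bound on the tilt}

\begin{prop}\label{lip}
If $c>c_*$, then $\varphi$ is bounded, and there is $M$ such that $|\nabla_yw|\leq Mw_x$ in a neighbourhood of $\Gamma$.
\end{prop}

\begin{pf}
Fix $L$ such that $w>0$ in $\{x\geq L-1\}$. The pressure $\bar p=(\min\beta)(x-x_0)^+$ is a supersolution, and it exceeds $p$ on $\{x=L\}$ if $x_0$ is negative enough. By Lemma \ref{comp}, $x_0\leq\varphi\leq L-1$.

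For a unit vector $e\in\R^n$ and a small $h>0$, set
$$
\tilde w(x,y)=(1+Kh)\,w(x-Mh,y+he).
$$
Then $\Delta\tilde w=(1+Kh)^{1-\gamma}\beta(y+he)\tilde T_x$. Since $\min\beta>0$ and $\tilde T_x\geq0$, this is a subsolution as soon as $(1-\gamma)K>\max|\nabla\beta|/\min\beta$ and $h$ is small. On $\{x=L\}$ we have $w_x>0$ and
$$
\tilde w=w+h(Kw+e\cdot\nabla_yw-Mw_x)+O(h^2).
$$
So $\tilde w\leq w$ on this section for a large $M$ independent of $e$. Lemma \ref{comp} extends the inequality to $\{x\leq L\}$. Letting $h\to0$, we get $Kw+|\nabla_yw|\leq Mw_x$ there.
\end{pf}

\subsection{Nondegeneracy and smoothness}

Theorem \ref{t2} follows from Proposition \ref{lip} and the next statement, which is local and holds at any speed.

\begin{prop}\label{reg}
Let $w$ be a wave, and let $y_0$ be such that $\varphi(y_0)$ is finite and $\beta(y_0)>0$. Assume that $|\nabla_yw|\leq Mw_x$ near $X_0=(\varphi(y_0),y_0)$. Then $\varphi$ is $C^\infty$ near $y_0$. Near $X_0$, the pressure is $C^1$ up to $\Gamma$ and \eqref{fb} holds.
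\end{prop}

\begin{pf}
We work in a small neighbourhood of $X_0$, where $\beta\geq\beta_0>0$. By assumption,
\begin{equation}\label{cone}
p(x',y')\leq p(x,y)\quad\hbox{whenever }x-x'\geq M|y-y'|.
\end{equation}
Hence $\varphi$ is $M$-Lipschitz. Set $d=x-\varphi(y)$.

\medskip\noindent{\bf Step 1. Nondegeneracy.}
Lemma \ref{growth}, centred on $\Gamma$, gives $p\leq Cd$ for $d>0$. Suppose that $p(\varphi(y)+(M+1)h,y)\leq s\beta_0h$ for some small $h$. By \eqref{cone}, Lemma \ref{retreat} applies at the point $(\varphi(y),y)$ with $r=h$. It gives $p(\varphi(y)+h/2,y)=0$, which is false. Therefore
$$
d/C_1\leq p\leq C_1d.
$$
After rescaling by $d$, equation \eqref{eqp} is uniformly elliptic on balls of a fixed radius, so $|D^jp|\leq C_jd^{1-j}$ for all $j$. On the horizontal segment where the distance to $\Gamma$, measured by $x-\varphi(y)$, goes from $d/(2C_1^2)$ to $d$, the pressure increases by at least $d/(2C_1)$. The Harnack inequality for $w_x$ along this segment gives
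$$
1/C\leq p_x\leq C\quad\hbox{in }\{p>0\}.
$$

\medskip\noindent{\bf Step 2. Continuity of the gradient.}
Define $\psi(z,y)$, for small $z\geq0$, by $\psi(0,y)=\varphi(y)$ and $p(\psi(z,y),y)=z$. Then $1/C\leq\psi_z\leq C$ and $|\nabla_y\psi|\leq M$. Since $\nabla w=T\nabla p$, the weak form of \eqref{eq} is $\int T(\nabla p-\beta e_x)\cdot\nabla\zeta=0$. In the variables $(z,y)$, and with $\sigma=1/m$, it becomes
\begin{equation}\label{hodo}
\int z^\sigma\big(A(\nabla\psi)+\beta e_z\big)\cdot\nabla\zeta\,dz\,dy=0,\qquad
A(\xi_0,\xi')=\Big(-\frac{1+|\xi'|^2}{\xi_0},\ \xi'\Big).
\end{equation}
The Lipschitz test function $\zeta$ need not vanish on $\{z=0\}$. We have
$$
DA(\xi)\eta\cdot\eta=\frac{\eta_0^2}{\xi_0^2}+\Big|\eta'-\frac{\eta_0}{\xi_0}\xi'\Big|^2.
$$
So $DA$ is bounded and uniformly elliptic on the convex set $\{1/C\leq\xi_0\leq C,\ |\xi'|\leq M\}$.

The difference quotients of $\psi$ in $y$ are bounded, and they solve equations of the form (A1) in the appendix with bounded data. By Proposition A1 (i), each $U=\partial_{y_i}\psi$ is $C^\nu$ up to $\{z=0\}$, for some $\nu\in(0,1)$. It solves (A1) with $a=DA(\nabla\psi)$ and $g=\partial_{y_i}\beta\,e_z$. This already excludes corners.

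By Step 1, the coefficients of this equation are smooth at scale $z$. Interior estimates thus give $|\nabla U|\leq Cz^{\nu-1}$. Integrating the pointwise form of \eqref{hodo} in $z$, we obtain
$$
\beta-\frac{1+|\nabla_y\psi|^2}{\psi_z}=-z^{-\sigma}\int_0^zt^\sigma\Delta_y\psi(t,y)\,dt=O(z^\nu).
$$
So $\psi_z$ is continuous up to $\{z=0\}$, where it equals $(1+|\nabla\varphi|^2)/\beta$. Hence $p$ is $C^1$ up to $\Gamma$, and \eqref{fb} holds.

\medskip\noindent{\bf Step 3. Higher derivatives.}
We claim that $\nabla\partial_y^\mu\psi\in L^q_{loc}(z^\sigma dz\,dy)$ for all multi-indices $\mu$ and all finite $q$. The matrix $a$ is now continuous, so the case $|\mu|=1$ follows from Proposition A1 (ii).

Assume the claim for $|\mu|\leq j$, and let $V=\partial_y^\mu\psi$ with $|\mu|=j$. It solves (A1) with the same $a$ and a datum $g_\mu$. This datum is a polynomial in the $\nabla\partial_y^{\mu'}\psi$ with $1\leq|\mu'|<j$, whose coefficients are smooth functions of $y$ and $\nabla\psi$. A difference quotient $\delta_hV$ in $y$ solves (A1) with a translate of $a$ and the datum $(\delta_ha)\nabla V+\delta_hg_\mu$. By the induction hypothesis, this datum and $\delta_hV$ are bounded in every $L^q$. Proposition A1 (ii) gives the claim for $j+1$.

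By Proposition A1 (iii), every $\partial_y^\mu\psi$ is continuous up to $\{z=0\}$. So $\varphi$ is $C^\infty$.
\end{pf}

\section{The free boundary at the critical speed}

We now assume \eqref{H} and $c=c_*$. For $|y|\leq1/2$ we have
$$
y^\ell/C\leq\beta(y)\leq Cy^\ell,\qquad 0\leq y\beta'(y)\leq C\beta(y).
$$
Set $k=(\ell+1)/(1-\gamma)$, so that $k\gamma+\ell+1=k$. If $w$ solves \eqref{eq}, then
$$
w_r(x,y)=r^{-k}w(rx,ry)
$$
solves \eqref{eq} with $\beta$ replaced by $r^{-\ell}\beta(ry)$.

\subsection{Bounds at the tip}

\begin{lm}\label{tip}
The wave is even in $y$ and nonincreasing for $y\in[0,1/2]$, and $\varphi$ is finite. Translate it so that $\varphi(0)=0$. Then
$$
x^k/C\leq w(x,0)\leq Cx^k\quad(0\leq x\leq1),\qquad \varphi(y)\geq|y|/C\quad(|y|\leq1/2).
$$
\end{lm}

\begin{pf}
Consider first the even solution of the truncated problem \eqref{trunc}, and let $a=\gamma\beta w^{\gamma-1}$. In $(-L,0)\times(0,1/2)$, the function $u=w_y$ satisfies
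$$
\Delta u-\partial_x(au)=\beta'T_x\geq0,
$$
and it vanishes on the boundary. The homogeneous equation has the positive solution $w_x$, so the maximum principle holds and $u\leq0$. This passes to the limit, and uniqueness gives the first assertion.

Choose a smooth even function $G$, nonincreasing on $\R_+$, with $G(t)=1$ for $|t|\geq1/4$ and $G''(0)<-k(k-1)G(0)$. Set
$$
\bar w=\e x^kG(y/x)\quad\hbox{for $0<x\leq1$, $|y|\leq1/2$},
$$
and extend it periodically in $y$ and by $0$ for $x\leq0$. With $t=y/x$,
$$
\Delta\bar w=\e x^{k-2}\big(k(k-1)G-2(k-1)tG'+(1+t^2)G''\big),\qquad
\bar T_x\geq k\gamma\e^\gamma x^{k\gamma-1}.
$$
There is $\eta>0$ such that $\Delta\bar w\leq0$ for $|t|\leq\eta$. For $|t|\geq\eta$ we have $\beta\bar T_x\geq\e^\gamma x^{k-2}/C$. So $\bar w$ is a supersolution in $\{x<1\}$ for a small fixed $\e$. Since $w(x,\cdot)$ is largest at $y=0$, Lemma \ref{comp} gives, for $0<r\leq1$,
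$$
w(x_1,0)\leq\e r^k\quad\Longrightarrow\quad w=0\hbox{ in }\{x\leq x_1-r\}.
$$
With $r=1$ and $x_1$ very negative, this shows that $\varphi$ is finite. Once $\varphi(0)=0$, it also shows that $w(x,0)\geq\e x^k$ on $[0,1]$. The upper bound is Lemma \ref{growth} at the origin.

Finally let $0<y_0\leq1/2$. Apply Lemma \ref{retreat} with $x_0=0$, $M=0$, $r=y_0/2$, $h=\delta y_0$ and $\beta_0=y_0^\ell/C$. In $Q$ we have $p\leq p(h,0)\leq Ch^{\ell+1}$. This is less than $s\beta_0h$ if $\delta$ is small, independently of $y_0$. So $\varphi(y_0)\geq\delta y_0/2$.
\end{pf}

\subsection{Classification of the global solutions}

Let $\KK$ be the set of continuous solutions $w\geq0$ of
\begin{equation}\label{model}
\Delta w=y^\ell\,\partial_x(w^\gamma)\quad\hbox{in }\R^2
\end{equation}
that are even in $y$, nondecreasing in $x$, nonincreasing in $|y|$, and satisfy, for some $C$ depending on $w$,
\begin{equation}\label{K}
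x^k/C\leq w(x,0)\leq Cx^k\quad(x\geq0),\qquad w=0\hbox{ in }\{x\leq|y|/C\}.
\end{equation}
This set is invariant under $w\mapsto w_r$, and the elements with a given $C$ form a compact family. For $w\in\KK$ the set $\{w>0\}$ is connected, and $w_x>0$ there. Monotonicity in $x$ and $|y|$ also gives $T\in W^{1,1}_{loc}$.

\begin{thm}\label{liouville}
The set $\KK$ has at most one element, and it is homogeneous of degree $k$.
\end{thm}

We write $X=x+iy=re^{i\theta}$. The main step is a comparison principle on unbounded sets that stay off the axis. A rotation away from the axis moves a point to the left and into faster fluid, so composing with it produces a subsolution. We let the angle of rotation grow slowly with $r$, so that this subsolution has bounded support.

\begin{lm}\label{PL}
Let $w_1,w_2\in\KK$ and $\tau\geq0$, and let $\OO\subset\{y>0\}$ be open. If $w_1(x-\tau,y)\leq w_2(x,y)$ on $\partial\OO$, then the same holds in $\OO$.
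\end{lm}

\begin{pf}
Set $\tilde w=w_1(x-\tau,y)$. Let $C$ be the constant of \eqref{K} for $w_1$, and let $\theta_1=\arctan C$. Since $\tilde w$ vanishes outside $\{|\theta|<\theta_1\}$, we may assume $\OO\subset\{0<\theta<\theta_1\}$. Choose $s>1$ so close to $1$ that
$$
s\theta_1<\frac\pi2,\qquad \delta(1+C)\leq\kappa,\qquad\hbox{where }\kappa=\cos s\theta_1,\quad\delta=\frac\pi2s(s-1).
$$
For $\e>0$ let $\Phi(X)=X+i\e X^s$ and $t=\e r^{s-1}$. In the sector $0\leq\theta\leq\theta_1$,
$$
\Re\Phi\leq x,\qquad\Im\Phi\geq y+\kappa tr,\qquad\Im\Phi'\geq0,\qquad\Re\Phi'\geq1-\delta t.
$$
The first two inequalities show that $v=\tilde w\circ\Phi$ satisfies $v\leq\tilde w$, and that $v=0$ for $\kappa t\geq C$. For $\kappa t\leq C$ we have $(1-\delta t)(1+\kappa t)\geq1$. So $\Re\Phi'$ is bounded below, $\Phi$ is a diffeomorphism on this convex part of the sector, and
$$
|\Phi'|^2(\Im\Phi)^\ell\geq(\Re\Phi')^2(1+\kappa t)\,y^\ell\geq y^\ell\,\Re\Phi'.
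$$
Since $\Phi$ is holomorphic, and $\tilde T_x\geq0\geq\tilde T_y$ in the upper half-plane, we obtain
$$
\Delta v=|\Phi'|^2(\Im\Phi)^\ell\,\tilde T_x(\Phi)
\geq y^\ell\big(\Re\Phi'\ \tilde T_x(\Phi)+\Im\Phi'\ \tilde T_y(\Phi)\big)=y^\ell\partial_x(v^\gamma).
$$
Thus $v$ is a subsolution in the bounded set $\OO\cap\{\kappa t<C\}$, and $v\leq w_2$ on its boundary. By Lemma \ref{comp}, $v\leq w_2$ in $\OO$. Let $\e\to0$.
\end{pf}

\begin{lm}\label{order}
Any two elements of $\KK$ are ordered. If they agree at the point $(1,0)$, they are equal.
\end{lm}

\begin{pf}
Let $\OO$ be a connected component of $\{w_1>w_2\}\cap\{y\geq0\}$, and let
$$
E=\{x:\ (x,0)\in\OO\}.
$$
This is an open subset of $(0,+\infty)$. It is not empty, by Lemma \ref{PL} with $\tau=0$. We claim that it is unbounded.

For $x>0$ define $\tau(x)<x$ by $w_1(x-\tau(x),0)=w_2(x,0)$. The function $\tau$ is continuous and positive on $E$, and it tends to $0$ at the boundary points of $E$. If $E$ is bounded, then $\tau$ attains its maximum $\tau_*>0$ over $E$ on a nonempty compact set $E_*\subset E$.

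At a boundary point of $\OO\cap\{y>0\}$, either $w_1=w_2$ or the point lies in $E\times\{0\}$. In both cases $w_1(x-\tau_*,y)\leq w_2(x,y)$. By Lemma \ref{PL} this holds in $\OO$, and by symmetry in a full neighbourhood of $E\times\{0\}$. Equality holds on $E_*\times\{0\}$, where both functions are positive. By the strong maximum principle $E_*$ is open in $\R$, which is absurd. The claim follows.

Suppose now that $w_1-w_2$ takes both signs. The claim gives points $x_1<x_2<x_3<x_4$ on the axis and two arcs in $\{y\geq0\}$. The first joins $x_1$ to $x_3$ within $\{w_1>w_2\}$, and the second joins $x_2$ to $x_4$ within $\{w_1<w_2\}$. Such arcs must meet, a contradiction.

So $w_1\geq w_2$, say. By the strong maximum principle, either $w_1=w_2$ everywhere or $w_1>w_2$ throughout $\{w_1>0\}$. This gives the second assertion.
\end{pf}

\begin{lm}\label{homog}
The set $\KK$ contains at most one function that is homogeneous of degree $k$.
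\end{lm}

\begin{pf}
Such a function is $r^kV(\theta)$, with $V$ even. For $0\leq\theta\leq\pi/2$ we have $\partial_\theta w=xw_y-yw_x\leq0$. So $V$ is nonincreasing there, and it is positive exactly on an interval $|\theta|<\vartheta$ with $0<\vartheta<\pi/2$. Let $w_1$ and $w_2$ be two distinct such functions. By the previous proof we may assume $w_1>w_2$ in $\{w_1>0\}$, so that $\vartheta_1\geq\vartheta_2$.

If $\vartheta_1>\vartheta_2$, then $w_2(1+\tau,\cdot)\leq w_1(1,\cdot)$ for some $\tau>0$. Lemma \ref{comp}, in a large rectangle whose right side is $\{x=1\}$, gives $w_2(\tau,0)\leq w_1(0,0)=0$. This is false, so $\vartheta_1=\vartheta_2=\vartheta$.

The vector field $\nabla w-y^\ell Te_x$ is continuous and divergence free. Its radial and angular components are
$$
r^{k-1}\big(kV-\sin^\ell\theta\cos\theta\,V^\gamma\big),\qquad r^{k-1}\big(V'+\sin^{\ell+1}\theta\,V^\gamma\big),
$$
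and both vanish at $\theta=\vartheta$. Integrate its divergence from $\theta$ to $\vartheta$ and divide by $V(\theta)^\gamma$. For $P=V^{1-\gamma}/(1-\gamma)$ we find
\begin{equation}\label{ode}
P'(\theta)=-\sin^{\ell+1}\theta+k\int_\theta^\vartheta\big((\ell+1)P(t)-\sin^\ell t\cos t\big)\Big(\frac{P(t)}{P(\theta)}\Big)^{1/m}dt.
\end{equation}
The ratio under the integral is at most $1$. Hence $P'$ is bounded, and $P(\theta)\sim(\vartheta-\theta)\sin^{\ell+1}\vartheta$ as $\theta\uparrow\vartheta$.

For small $\delta>0$, let $\rho$ be the supremum of $|P_1'-P_2'|$ on $[\vartheta-\delta,\vartheta)$. On this interval $|P_1-P_2|\leq\rho(\vartheta-\theta)$, so $|\log(P_1/P_2)|\leq C\rho$. The integrands in \eqref{ode} for $P_1$ and $P_2$ therefore differ by at most $C\rho$, and $\rho\leq C\delta\rho$. For small $\delta$ this gives $P_1=P_2$ near $\vartheta$, contradicting $w_1>w_2$.
\end{pf}

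\begin{pf}[Proof of Theorem \ref{liouville}]
Let $w\in\KK$ and $g(r)=w_r(1,0)$. By Lemma \ref{order}, $g(r)=g(r')$ implies $w_r=w_{r'}$, and then $r'/r$ is a multiplicative period of $g$.

If the continuous function $g$ is not injective, it takes equal values at points whose ratio is arbitrarily close to $1$. So it is constant, and $w$ is homogeneous.

If $g$ is injective, it is strictly monotone, with distinct limits at $0$ and $+\infty$. Along subsequences, $w_r$ converges as $r\to0$ and as $r\to+\infty$ to two distinct elements of $\KK$. For each of them the corresponding function $g$ is constant, so both are homogeneous. This contradicts Lemma \ref{homog}.

So every element of $\KK$ is homogeneous, and Lemma \ref{homog} concludes.
\end{pf}

\subsection{The angle at the tip}

\begin{pf}[Proof of Theorem \ref{t3}]
Normalise $\varphi(0)=0$. By Lemma \ref{tip}, the functions $b^{-1/(1-\gamma)}w_r$ are locally bounded as $r\to0$, and all their limits belong to $\KK$. By Theorem \ref{liouville} they converge to the unique element $w_*$ of $\KK$. It depends only on $m$ and $\ell$, and it is positive exactly in a sector $|\theta|<\theta_*$ with $0<\theta_*<\pi/2$. This gives the convergence of the pressure.

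The function $w_r(\cdot,1)$ is positive exactly on $\{x>\varphi(r)/r\}$. If $x_0>\cot\theta_*$, then $w_*(x_0,1)>0$, so $\varphi(r)/r\leq x_0$ for small $r$. If $0<x_0<\cot\theta_*$, fix a small $h>0$ such that $w_*=0$ on the closure of
$$
Q=(0,x_0+h)\times(1-h,1+h).
$$
Then $w_r$ tends to $0$ uniformly in $Q$ and vanishes on its left face, while $r^{-\ell}\beta(ry)$ stays bounded below there. Lemma \ref{retreat}, with radius $h$ and $M=x_0/h$, gives $w_r(x_0,1)=0$ for small $r$. Thus $\varphi(r)/r\to\cot\theta_*$, which is \eqref{corner}.

It remains to prove smoothness away from the tip. Fix $L$ such that $w>0$ in $\{x\geq L-1\}$. For small $h>0$ and $|y|\leq1/2$, set
$$
\tilde w(x,y)=(1+Kh)\,w\Big(x_0+\frac{x-x_0}{1+h},\ \frac y{1+h}\Big),
$$
and extend it periodically. For $|y|<1/2$,
$$
\Delta\tilde w=\frac{(1+Kh)^{1-\gamma}}{1+h}\,\beta\Big(\frac y{1+h}\Big)\tilde T_x\geq\beta(y)\tilde T_x
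$$
if $K$ is large, because $y\beta'\leq C\beta$. Across $\{y=1/2\}$ the jump of $\tilde w_y$ is nonnegative, by Lemma \ref{tip}. So $\tilde w$ is a subsolution on the cylinder. On $\{x=L\}$,
$$
\tilde w=w+h\big(Kw-yw_y-(L-x_0)w_x\big)+O(h^2)\leq w
$$
if $x_0$ is negative enough. Lemma \ref{comp} gives $\tilde w\leq w$ in $\{x\leq L\}$. Letting $h\to0$, we get $|yw_y|\leq(x-x_0)w_x$ for $x\leq L$ and $|y|\leq1/2$. Proposition \ref{reg} therefore applies at every $y_0\neq0$.
\end{pf}

\section*{Appendix: linear estimates with a degenerate weight}

Let $\sigma>0$. Denote by $B_r^+$ the half-ball of radius $r$ in $\{(z,y)\in\R\times\R^n:\ z>0\}$. All Lebesgue norms below refer to the measure $z^\sigma dz\,dy$. Let $a$ be a measurable matrix field, not necessarily symmetric, with $|a|\leq\Lambda$ and $a\eta\cdot\eta\geq|\eta|^2/\Lambda$. Assume that $U,\nabla U\in L^2(B_1^+)$ and
$$
\int_{B_1^+}z^\sigma(a\nabla U+g)\cdot\nabla\zeta\,dz\,dy=0
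\leqno{\rm(A1)}
$$
for all Lipschitz functions $\zeta$ that vanish near the curved part of $\partial B_1^+$.

\medskip\noindent{\bf Proposition A1.} {\it
\begin{enumerate}
\item[(i)] There are $\nu\in(0,1)$ and $C$, depending only on $n$, $\sigma$, $\Lambda$, such that
$$
\|U\|_{C^\nu(\overline{B^+_{1/2}})}+\|\nabla U\|_{L^2(B^+_{1/2})}\leq C\big(\|U\|_{L^2(B_1^+)}+\|g\|_{L^\infty(B_1^+)}\big).
$$
\item[(ii)] If $a$ is uniformly continuous and $2\leq q<\infty$, then
$$
\|\nabla U\|_{L^q(B^+_{1/2})}\leq C\big(\|U\|_{L^q(B_1^+)}+\|g\|_{L^q(B_1^+)}\big),
$$
where $C$ also depends on $q$ and on the modulus of continuity of $a$.
\item[(iii)] A function whose gradient is in $L^q(B_1^+)$, with $q>n+1+\sigma$, is continuous on $\overline{B^+_{1/2}}$.
\end{enumerate}}

\noindent These results are known. On the half-space, the measure $z^\sigma dz\,dy$ is doubling and satisfies the Poincar\'e inequality. It therefore satisfies the Sobolev and Morrey inequalities \cite{HK}, and the latter is (iii). Part (i) is the De Giorgi--Moser estimate for this measure; see \cite{K}. Part (ii) is the local boundary estimate for the conormal problem in \cite{DP}. Parts (ii) and (iii) are used only to pass from $C^{1,\nu}$ to $C^\infty$.

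{\footnotesize
\begin{thebibliography}{99}

\bibitem{A} H.W. Alt, {\it The fluid flow through porous media. Regularity of the free surface}, Manuscripta Math. {\bf 21} (1977).

\bibitem{AFT} C.J. Amick, L.E. Fraenkel, J.F. Toland, {\it On the Stokes conjecture for the wave of extreme form}, Acta Math. {\bf 148} (1982).

\bibitem{BN} H. Berestycki, L. Nirenberg, {\it On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. {\bf 22} (1991).

\bibitem{CR} L.A. Caffarelli, J.-M. Roquejoffre, {\it The shape of a free boundary driven by a line of fast diffusion}, arXiv:2003.14005.

\bibitem{CVW} L.A. Caffarelli, J.L. V\'azquez, N.I. Wolanski, {\it Lipschitz continuity of solutions and interfaces of the $N$-dimensional porous medium equation}, Indiana Univ. Math. J. {\bf 36} (1987).

\bibitem{CW} L.A. Caffarelli, N.I. Wolanski, {\it $C^{1,\alpha}$ regularity of the free boundary for the $N$-dimensional porous media equation}, Comm. Pure Appl. Math. {\bf 43} (1990).

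\bibitem{DP} H. Dong, T. Phan, {\it On parabolic and elliptic equations with singular or degenerate coefficients}, Indiana Univ. Math. J. {\bf 72} (2023).

\bibitem{GT} D. Gilbarg, N.S. Trudinger, {\it Elliptic partial differential equations of second order}, 2nd edition, Springer, 1983.

\bibitem{HK} P. Haj{\l}asz, P. Koskela, {\it Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. {\bf 145} (2000).

\bibitem{HM} F. Hamel, R. Monneau, {\it Existence and uniqueness for a free boundary problem arising in combustion theory}, Interfaces Free Bound. {\bf 4} (2002).

\bibitem{KZ} I. Kim, Y.P. Zhang, {\it Porous medium equation with a drift: free boundary regularity}, Arch. Ration. Mech. Anal. {\bf 242} (2021).

\bibitem{K} H. Koch, {\it Non-Euclidean singular integrals and the porous medium equation}, Habilitation thesis, Heidelberg, 1999.

\bibitem{M} L. Monsaingeon, {\it Numerical investigation of the free boundary regularity for a degenerate advection-diffusion problem}, Interfaces Free Bound. {\bf 19} (2017).

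\bibitem{MNR} L. Monsaingeon, A. Novikov, J.-M. Roquejoffre, {\it Traveling wave solutions of advection-diffusion equations with nonlinear diffusion}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 30} (2013).

\end{thebibliography}
}

\end{document}
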